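\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ihat}{\hat{\mathcal I}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}

\begin{document}

\begin{center}
{\large\bf On the degree of the principal terms of angular integrals}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Berg\`ere and Eynard proved that the principal term of an angular integral with integer $\beta$ is a polynomial in the variables $\tau_{ij}=-\frac12(x_i-x_j)(y_i-y_j)$. They conjectured that it is a combination of products of Bessel polynomials, of degree at most $\beta$ in each $\tau_{ij}$. We prove the growth estimate predicted by this conjecture, for all $n$, all integers $\beta\ge2$ and all complex arguments. We then show that the conjecture itself is false: for $Sp(2n)$ it holds if and only if $n\le6$. Their triangle conjecture holds if and only if $n\le5$.
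\end{abstract}

\section{Introduction}

Let $X={\rm diag}(x_1,\dots,x_n)$ and $Y={\rm diag}(y_1,\dots,y_n)$. This article is about the angular integral
\begin{equation}
I_{\beta,n}(X,Y)=\int dO\ e^{{\rm Tr}\,XOYO^{-1}},
\end{equation}
taken over $O(n)$, $U(n)$ or $Sp(2n)$ for $\beta=\frac12,1,2$, and extended to other $\beta$ by the recursion of Berg\`ere and Eynard \cite{BE}. Throughout, $\beta\ge2$ is an integer.

\subsubsection*{Principal terms}

For such $\beta$ the integral is a finite sum of exponentials:
\begin{equation}\label{dec}
I_{\beta,n}(X,Y)=\sum_{\sigma\in\mathfrak S_n}\frac{e^{\sum_ix_iy_{\sigma(i)}}}{\Delta(X)^{2\beta}\Delta(Y_\sigma)^{2\beta}}\ \Ihat_{\beta,n}(X,Y_\sigma),
\end{equation}
where $\Delta$ is the Vandermonde determinant. The main theorem of \cite{BE} says that the principal term $\Ihat_{\beta,n}$ is a polynomial in the variables
\begin{equation}
\tau_{ij}=-\tfrac12\,x_{ij}\,y_{ij},\qquad x_{ij}=x_i-x_j,\quad y_{ij}=y_i-y_j .
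\end{equation}
The statement in \cite{BE} mentions degree $\beta$, but the proof uses only symmetries, and it does not bound the degree in an individual $\tau_{ij}$ by $\beta$. For $n\ge4$ the $\tau_{ij}$ are algebraically dependent, so the question is whether \emph{some} expression of low degree exists.

\subsubsection*{Two conjectures}

The \emph{Bessel conjecture} of \cite{BE} is that, for all $n$ and $\beta$, there are constants $A_l$ with
\begin{equation}\label{bessel}
\Ihat_{\beta,n}=\sum_lA_l\prod_{i<j}Q_{\beta,l_{ij}}(\tau_{ij}),\qquad
Q_{\beta,l}(\tau)=\sum_{k\ge0}\frac{\Gamma(\beta+l+k)}{2^k\,k!\,\Gamma(\beta-l-k)}\,\tau^{\beta-l-k}.
\end{equation}
Their \emph{triangle conjecture} refines it for $\beta=2$:
\begin{equation}\label{triangle}
\Ihat_{2,n}=\sum_GA_G\prod_{ij\in G}\tau_{ij}\prod_{ij\notin G}(\tau_{ij}^2+\tau_{ij}),
\end{equation}
where $G$ runs over the graphs on $\{1,\dots,n\}$ whose edge set is a union of triangles.

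\subsubsection*{Earlier work}

Formula \eqref{bessel} is proved in \cite{BE} for $n\le3$. For $\beta=2$, Br\'ezin and Hikami \cite{BH} had proposed an expansion over graphs without multiple edges and computed it for $n\le4$. Some coefficients for general $n$ appear in \cite{HB}. Recently Xiao, Chen and Ryu \cite{XCR} showed that the same function gives the eigenvalue density of complex self-dual random matrices. They report expressions for $n=5,6$, and they state that for general $n$ the polynomial $\Ihat_{2,n}/\prod\tau_{ij}$ has degree at most one in each $\tau_{ij}$. We shall see that this statement fails for $n\ge7$. Their formula for the density in terms of the Calogero wave function is not affected.

The principal term is essentially the Baker--Akhiezer function of Chalykh and Veselov \cite{CV}; see \cite{FV}. As for estimates, Graczyk and Sawyer \cite{GS} found the exact order of magnitude of the full integral for real arguments, and Langen \cite{La} bounded the Dunkl kernel uniformly in one real argument, the other being fixed. Our estimate concerns a single principal term, and it is uniform in both complex arguments.

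\subsubsection*{Outline of the article}

\begin{itemize}
\item Section \ref{sdef} fixes the notation.
\item Section \ref{sgrowth} proves the growth estimate.
\item Section \ref{scluster} studies the connected parts of the principal term for $\beta=2$.
\item Section \ref{sgraph} constructs the graph expansion where it exists.
\item Section \ref{sfail} disproves the two conjectures, and section \ref{sconcl} concludes.
\item The appendices contain two lemmas on five points, and the details for six points.
\end{itemize}

\subsection{Summary of the main results}

\begin{itemize}
\item For all $n$, all integers $\beta\ge2$ and all $x,y\in\mathbb C^n$ (theorem \ref{thgrowth}):
\begin{equation}\label{growth}
\boxed{\ |\Ihat_{\beta,n}|\le C_{\beta,n}\prod_{i<j}|\tau_{ij}|\,(1+|\tau_{ij}|)^{\beta-1}\ }
\end{equation}
The exponent $\beta-1$ cannot be lowered for any pair. Thus the principal term always has degree $\beta$ in each $\tau_{ij}$ in the sense of growth.

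\item The algebraic statement is nevertheless false (theorems \ref{thsix} and \ref{thseven}):
\[
\boxed{\ \text{for $\beta=2$, the Bessel conjecture holds if and only if $n\le6$.}\ }
\]
More precisely, the expansion in $1/\tau$ over simple graphs exists through order 10 for every $n$, and it fails at order 11 for every $n\ge7$. For $n\le6$, where formulae were available \cite{BH,XCR}, we give a direct proof because we need the structure of the coefficients.

\item The triangle conjecture holds if and only if $n\le5$ (theorem \ref{thtriangle}). The obstruction is the complete bipartite graph $K_{3,3}$.
\end{itemize}

\section{Definitions and examples}\label{sdef}

\subsection{Notations}

Put $[n]=\{1,\dots,n\}$, $m=\beta-1$ and $u_{ij}=1/\tau_{ij}$. We write $\p_i=\p/\p x_i$, $y\cdot\p=\sum_i y_i\p_i$ and $\p^2=\sum_i\p_i^2$. A function has \emph{order} $k$ if it is homogeneous of degree $-k$ in $x$ and in $y$. It is \emph{even} if it is invariant under $x\leftrightarrow y$, and \emph{symmetric} if it is invariant under permutations of the points $(x_i,y_i)$. By \cite[Appendix A]{BE}, an even, translation invariant polynomial of bidegree $(d,d)$ is a form of degree $d$ in the $\tau_{ij}$.

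Graphs are simple. We write $u^G=\prod_{ij\in G}u_{ij}$, and similarly $\tau^G$. A linear combination of the $u^G$ is a \emph{graph sum}, and a linear combination of the $\tau^G$ is \emph{multi-affine}.

The \emph{pole order on} $I\subset[n]$ of a rational function is the order of its pole at $\epsilon=0$ after the substitution $x_i=x_0+\epsilon\xi_i$ for $i\in I$, everything else being generic. For $u^G$ it is the number $e_G(I)$ of edges of $G$ inside $I$.

\subsection{The normalized principal term}

By \cite{BE}, $\Ihat_{\beta,n}$ is even and symmetric. The recursion defining it shows that it is divisible by $\prod_{i<n}x_{in}$ and has degree at most $\beta(n-1)$ in $x_n$. Set
\begin{equation}
\chi_n={\rm const}\cdot\Ihat_{\beta,n}\prod_{i<j}u_{ij}^{\beta},\qquad P_n=\chi_n\prod_{i<j}\tau_{ij}^m .
\end{equation}
Then $P_n$ is a polynomial, and $\chi_n$ stays bounded when one variable tends to infinity. Each term of \eqref{dec} satisfies the Calogero equation, which becomes
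\begin{equation}\label{cal}
(2\,y\cdot\p+\p^2)\chi_n=V\chi_n,\qquad V=2\beta(\beta-1)\sum_{i<j}x_{ij}^{-2}.
\end{equation}

The operator $y\cdot\p$ raises by one the order of any pole along $x_i=x_j$. Hence the top homogeneous component of $\chi_n$ has no poles and is constant. We normalize it to 1, and write $\chi_n=\sum_{k\ge0}\chi_n^{(k)}$ with $\chi_n^{(k)}$ of order $k$. For the same reason $y\cdot\p$ is injective on functions of positive order with poles only on the diagonals, so \eqref{cal} determines $\chi_n$. This uniqueness gives
\begin{equation}\label{limit}
\chi_n\to\chi_{n-1}\qquad\text{as $x_n\to\infty$ or $y_n\to\infty$}.
\end{equation}
It also identifies $e^{x\cdot y}P_n$, up to a constant, with the Baker--Akhiezer function of $A_{n-1}$ with multiplicity $m$.

The nonzero polynomials $Q_{\beta,l}(\tau)/\tau$ have degrees $m,m-1,\dots,0$. So \eqref{bessel} says exactly that $P_n$ can be written with degree at most $m$ in each $\tau_{ij}$. For $\beta=2$ it says that $\chi_n$ is a graph sum. The first examples, for $\beta=2$, are
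\begin{equation}\label{examples}
\chi_2=1+u_{12},\qquad \chi_3=(1+u_{12})(1+u_{13})(1+u_{23})+\tfrac12u_{12}u_{13}u_{23}.
\end{equation}

\section{Growth of the principal term}\label{sgrowth}

In this section $\chi=\chi_n$, the positive constants $c,C$ depend only on $\beta$ and $n$, and all $x_{ij},y_{ij}$ are nonzero. The substitution $(x,y)\to(\lambda x,y/\lambda)$ does not change $\chi$. With a suitable $|\lambda|=1$ we can keep all the ratios $x_{ij}/y_{ij}$ at a fixed angle from the negative axis, and so assume that
\begin{equation}\label{phase}
|x_{ij}+ty_{ij}|\ge c\,(|x_{ij}|+t|y_{ij}|)\qquad\text{for all }t\ge0.
\end{equation}

\subsection{Two preliminary bounds}

\begin{lemma}\label{lfar}
Let $M=\max|u_{ij}|$. Then $|\chi^{(k)}|\le CM^k$.
\end{lemma}

\begin{proof}
There are finitely many $k$, and we use induction. By Cauchy's estimate on a disc of radius $\frac12\min_j|x_{ij}|$ around $x_i$, the bound for $k$ gives $|(\p^2-V)\chi^{(k)}|\le CM^k\sum|x_{ij}|^{-2}$. Integrating \eqref{cal} along a ray and using \eqref{phase}, we get
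\[
|\chi^{(k+1)}(x,y)|=\frac12\left|\int_0^\infty[(\p^2-V)\chi^{(k)}](x+ty,y)\,dt\right|
\le CM^k\sum_{i<j}\int_0^\infty\frac{dt}{(|x_{ij}|+t|y_{ij}|)^2}.
\]
The last integral equals $|u_{ij}|/2$.
\end{proof}

\begin{lemma}\label{lside}
If all $|x_{ij}|\ge a>0$, then $|\chi(x,y)|\le C\prod_{i<j}\big(1+\frac1{a|y_{ij}|}\big)^m$.
\end{lemma}

\begin{proof}
We may take $a=1$. Let $v=(1,2,\dots,n)$. There is a radius $R\le C$ such that $|y_{ij}+\zeta v_{ij}|\ge1$ for all pairs when $|\zeta|=R$, since each pair excludes an interval of radii of length at most 2. On this circle $|\chi(x,y+\zeta v)|\le C$ by lemma \ref{lfar}. Now apply the maximum principle to the polynomial $\zeta\mapsto\chi(x,y+\zeta v)\prod(y_{ij}+\zeta v_{ij})^m$.
\end{proof}

\subsection{The general bound}

Lemma \ref{lside} is efficient only when a single scale is present. To separate the scales we use the integral identity of Feigin, Halln\"as and Veselov \cite[Theorem 2.1]{FHV}. After rescaling it reads
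\begin{equation}\label{conv}
\chi(x,y)=\int_{i\xi+\mathbb R^n}\chi(x,w/t)\,\chi(w,y)\,g_t(w-x-ty)\,dw,\qquad g_t(z)=\frac{e^{-z\cdot z/2t}}{(2\pi t)^{n/2}},
\end{equation}
for any $t>0$ and any $\xi\in\mathbb R^n$ with distinct coordinates.

\begin{theorem}\label{thgrowth}
We have $|P_n|\le C\prod_{i<j}(1+|\tau_{ij}|)^{m}$ on $\mathbb C^n\times\mathbb C^n$, that is, \eqref{growth} holds. The exponent $m$ cannot be lowered for any pair.
\end{theorem}

\begin{proof}
The last assertion holds because $\chi(\lambda x,y)\to1$ as $\lambda\to\infty$.

Round $|x_{ij}|^2$ and $|y_{ij}|^{-2}$ down to powers of 4, and call the results $a_{ij}$ and $b_{ij}$. We call all these numbers \emph{events}. Let $t_1<\dots<t_L$ be the distinct events together with the geometric means of consecutive events. Put $t_0=0$ and $h_k=t_k-t_{k-1}$, so that $h_k\ge t_k/2$. Iterating \eqref{conv}, with $w^0=x$,
\[
\chi(x,y)=\int\chi(w^L,y)\prod_{k=1}^L\chi(w^{k-1},w^k/h_k)\ g_{h_k}(w^k-w^{k-1}-h_ky)\,dw^k .
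\]
Take the contours $w^k=x+t_ky+z^k+i\sqrt{t_k}\,\xi^k$ with $z^k\in\mathbb R^n$. As in lemma \ref{lside}, we can choose real vectors $\xi^k$ with $|\xi^k|\le C$ such that $|{\rm Im}\,w^k_{ij}|\ge\sqrt{t_k}$ for all pairs.

The product of the Gaussian kernels has modulus at most $C$ times the density of a real Brownian motion $z$ at the times $t_k$. Under this density $\Lambda=1+\max_k|z^k|/\sqrt{t_k}$ has moments of every order, bounded independently of $x,y$. By \eqref{phase},
\begin{equation}\label{wlow}
|w^k_{ij}|\ge\sqrt{t_k},\qquad |w^k_{ij}|\ge c\Lambda^{-1}(|x_{ij}|+t_k|y_{ij}|).
\end{equation}

The two end factors $\chi(x,w^1/t_1)$ and $\chi(w^L,y)$ are bounded by lemma \ref{lfar}. Let $s<s'$ be consecutive events, and $t_k=\sqrt{ss'}$. We apply lemma \ref{lside} to the two factors containing $w^k$, using $|w^{k-1}_{ij}|\ge\sqrt s$ and $|w^{k+1}_{ij}|\ge\sqrt{s'}$. Their product is at most
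\[
C\prod_{i<j}\Big(1+\sqrt{s'}/|w^k_{ij}|\Big)^{2m}.
\]
Fix a pair $ij$. If $s'\le a_{ij}$ then $|x_{ij}|\ge\sqrt{s'}$, and if $s\ge b_{ij}$ then $t_k|y_{ij}|\ge\sqrt{s'}/2$. In both cases the factor of this pair is at most $C\Lambda^{2m}$, by \eqref{wlow}. Otherwise $a_{ij}\le s<s'\le b_{ij}$, and the factor is at most $C(s'/t_k)^m=C(s'/s)^{m/2}$. The product over consecutive events telescopes. After integrating the powers of $\Lambda$ we obtain
\[
|\chi|\le C\prod_{i<j}\max(1,b_{ij}/a_{ij})^{m/2}\le C\prod_{i<j}(1+|u_{ij}|)^m.\qedhere
\]
\end{proof}

\section{Connected parts in the symplectic case}\label{scluster}

From now on $\beta=2$. Logarithms are formal series, graded by the order.

\subsection{One point at infinity}

\begin{lemma}\label{linf}
Let $\Theta=-2x_n^{-2}\sum_{i<n}y_{ni}^{-1}\p_{y_i}$. As $x_n\to\infty$,
\begin{equation}\label{inf}
\log\chi_n=(1+\Theta)\log\chi_{n-1}+\sum_{i<n}\log(1+u_{in})+O(x_n^{-3}).
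\end{equation}
On functions of the $u_{ij}$ with $i,j<n$, we have $\Theta=\frac12\sum_{i<j<n}u_{in}u_{jn}u_{ij}\,\p/\p u_{ij}+O(x_n^{-3})$.
\end{lemma}

\begin{proof}
Put $\phi=\log\chi_{n-1}$ and $\log\chi_n=\phi+\delta_1/x_n+\delta_2/x_n^2+\cdots$. Equation \eqref{cal}, with $x$ and $y$ exchanged, gives
\[
\p_{y_n}\delta_1=2\sum_{i<n}y_{ni}^{-2},\qquad
\p_{y_n}\delta_2=-\sum_{i<n}(x_i+\p_{y_i}\phi)\,\p_{y_i}\delta_1-\tfrac12\p_y^2\delta_1 .
\]
By \eqref{limit}, $\delta_1$ and $\delta_2$ vanish at $y_n=\infty$. Hence
\[
\delta_1=-2\sum_{i<n}\frac1{y_{ni}},\qquad \delta_2=-2\sum_{i<n}\Big(\frac{x_i+\p_{y_i}\phi}{y_{ni}}+\frac1{y_{ni}^2}\Big),
\]
which is \eqref{inf}. The last assertion follows from $y_{ni}^{-1}-y_{nj}^{-1}=y_{ij}/(y_{ni}y_{nj})$.
\end{proof}

\subsection{The leading connected terms}

Let $\chi_J$ be the function $\chi_{|J|}$ of the points indexed by $J$. As in Mayer's cluster expansion, define $\Phi_I$ for $|I|\ge2$ by $\log\chi_J=\sum_{I\subset J}\Phi_I$. M\"obius inversion of \eqref{cal} gives, for $|I|\ge3$,
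\[
(2\,y\cdot\p+\p^2)\Phi_I+\sum_{J\cup K=I}\ \sum_{i\in J\cap K}\p_i\Phi_J\,\p_i\Phi_K=0 .
\]
By induction on the order, $\Phi_I$ has no term of order less than $2|I|-3$. Let $S_I$ be its component of order $2|I|-3$, and $S_n=S_{[n]}$. It is even and symmetric, and
\begin{equation}\label{hj}
S_{\{i,j\}}=u_{ij},\qquad y\cdot\p\,S_I=-\sum\p_iS_J\,\p_iS_K\quad(|I|\ge3).
\end{equation}
The sum is over $i$ and over unordered pairs $\{J,K\}$ with $J\cup K=I$ and $J\cap K=\{i\}$. By \eqref{examples}, $S_3=\frac12u_{12}u_{13}u_{23}$.

\begin{lemma}\label{lres}
(a) The poles of $S_n$ along $x_i=x_j$ and $y_i=y_j$ are at most simple.

(b) Up to terms with pole order at most 2 on $\{1,2,3\}$,
\begin{equation}\label{triple}
S_n=\frac12\sum_{A\sqcup B\sqcup C=\{4,\dots,n\}}S_{\{1,2\}\cup A}\,S_{\{1,3\}\cup B}\,S_{\{2,3\}\cup C}.
\end{equation}

(c) For $n\ge6$, the function $\tau_{12}\tau_{23}\tau_{34}\tau_{45}\tau_{56}\tau_{61}\,S_n$ vanishes on the subspace
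\begin{equation}\label{hex}
x_1=x_2,\quad y_2=y_3,\quad x_3=x_4,\quad y_4=y_5,\quad x_5=x_6,\quad y_6=y_1 .
\end{equation}
\end{lemma}

\begin{proof}
(a) In each term of \eqref{hj} at most one factor contains two given points. By induction the right side has at most double poles in $x$, so $S_n$ has at most simple poles in $x$. The same holds in $y$ by evenness.

(c) Take commuting variables $z_k$, $k\ge3$, with $z_k^2=0$, and write $z^L=\prod_{k\in L}z_k$. Set
\[
\pi_i=y_i+\sum_{L\ne\emptyset}z^L\,\p_iS_{\{i\}\cup L}\quad(i=1,2),\qquad U_{12}=\sum_Lz^LS_{\{1,2\}\cup L}.
\]
Equation \eqref{hj} says that $(\pi_1\p_1+\pi_2\p_2)U_{12}=2x_{12}^{-2}+O(x_{12}^{-1})$. Therefore
\begin{equation}\label{U12}
U_{12}=\frac{-2}{x_{12}(\pi_1-\pi_2)}+O(1).
\end{equation}
Expand this in $z$. The residue of $S_n$ at $x_1=x_2$ is a combination, with powers of $y_{12}$ as coefficients, of products of factors $\p_iS_{\{i\}\cup L}$. Here $i\in\{1,2\}$, and the sets $L$ in one product are disjoint. If such a product had poles along the other five hyperplanes of \eqref{hex}, then $3,4,5,6$ would lie in one set $L$, attached to both 1 and 2. This is impossible.

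(b) Define $\pi_1,\pi_2,\pi_3$, $U_{ij}$ and $U_{123}$ in the same way, now with $L\subset\{4,\dots,n\}$. Up to terms with pole order at most 3 on $\{1,2,3\}$, equation \eqref{hj} gives
\[
\sum_{i\le3}\pi_i\p_iU_{123}=-\p_1U_{12}\,\p_1U_{13}-\p_2U_{12}\,\p_2U_{23}-\p_3U_{13}\,\p_3U_{23}.
\]
By \eqref{U12}, the leading part of this is the equation for $S_3$ with $y$ replaced by $\pi$. It determines the coefficient of $1/(x_{12}x_{13}x_{23})$ in $U_{123}$. Thus $U_{123}$ and $\frac12U_{12}U_{13}U_{23}$ have the same leading part.
\end{proof}

\subsection{Computation for $n\le7$}

To \emph{glue a triangle} on an edge is to add a new vertex joined to both ends of that edge. A \emph{2-tree} is a graph obtained from a single edge by gluing triangles. Let $\mathcal T_n$ be the set of 2-trees on $[n]$, and $\mathcal K_n$ the set of graphs on $[n]$ obtained in the same way from $K_{3,3}$. For $n\le7$ define
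\begin{equation}
T_n=2^{2-n}\Big(\sum_{G\in\mathcal T_n}u^G-\sum_{G\in\mathcal K_n}u^G\Big).
\end{equation}

\begin{proposition}\label{pS}
We have $S_n=T_n$ for $n\le6$. The function $D=S_7-T_7$ is nonzero, and its pole order on $I$ is at most $2|I|-4$ when $|I|=3$ or $6$.
\end{proposition}

\begin{proof}
The cases $n=2,3$ are known. A graph of $T_n$ which contains the triangle $123$ is made of three smaller graphs of the same two families, attached along its sides. So $T_n$ satisfies \eqref{triple} too. If $S_k=T_k$ for $k<n$, it follows that the polynomial $(S_n-T_n)\prod\tau_{ij}$ vanishes whenever three of the $x_i$, or three of the $y_i$, coincide.

By a theorem of Li and Li \cite{LL}, the ideal of polynomials vanishing whenever three $x_i$ coincide is generated by the products $\Delta(x_A)\Delta(x_B)$, where $A\sqcup B=[n]$ and $|A|=\lfloor n/2\rfloor$. For $n=4,5,6$ these have degree $2,4,6$, while our polynomial has degree $1,3,6$ in $x$. Hence $S_4=T_4$ and $S_5=T_5$. For $n=6$ the generators span an irreducible Specht module, whose tensor square has one invariant. So $S_6-T_6$ is a multiple of $\sum_{\mathcal K_6}u^G$.

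Let $\omega=e^{2\pi i/3}$. For a function $F$, let $h(F)$ be the value of $\tau_{12}\tau_{23}\cdots\tau_{61}F$ at the following point of \eqref{hex}:
\[
x=(1,1,\omega,\omega,\omega^2,\omega^2,0),\qquad y=-\tfrac23\,(\omega^2,\omega,\omega,1,1,\omega^2,0).
\]
There $u=\omega$ on the odd chords $13,35,51$ of the hexagon, $u=\omega^2$ on the even chords $24,46,62$, and $u=-1$ on $14,25,36$. Also $u_{i7}=3\omega$ for odd $i$, and $u_{i7}=3\omega^2$ for even $i$.

The 2-trees on $[6]$ containing the hexagon are its 14 triangulations. The two with an inner triangle contribute 1 each. The three fans at odd vertices contribute $-\omega^2$ each, the three other fans $-\omega$ each, and the six zigzags $-1$ each. The total is $-1$. The only $K_{3,3}$ containing the hexagon also contributes $-1$. Hence $h(T_6)=0$ and $h(\sum_{\mathcal K_6}u^G)\ne0$. Since $h(S_6)=0$ by lemma \ref{lres}(c), we get $S_6=T_6$.

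The first paragraph now gives the bound for $D$ when $|I|=3$. Lemma \ref{linf} gives $S_7=\Theta S_6+O(x_7^{-3})=T_7+O(x_7^{-3})$. As $D$ has order 11, this is the bound when $|I|=6$.

It remains to show that $D\neq0$. A graph of $T_7$ containing the hexagon is obtained by gluing the vertex 7 on an edge of one of the 15 graphs above. Indeed a hexagon in a 2-tree has three chords, and in a graph of $\mathcal K_7$ every cycle through the glued vertex has odd length. If the graph on $[6]$ has $n_o$ odd chords and $n_e$ even chords, the sum of $u_{i7}u_{j7}$ over its nine edges is
\[
9\,[\,9+n_o(\omega^2-1)+n_e(\omega-1)\,].
\]
The 15 signed contributions add up to 0. Weighted by $n_o$, they add up to $3-6\omega^2-6$, and weighted by $n_e$ to the complex conjugate. Since $(-3-6\omega^2)(\omega^2-1)=-9\omega$, we find
\[
h(T_7)=2^{-5}\cdot9\,(-9\omega-9\omega^2)=\tfrac{81}{32}.
\]
But $h(S_7)=0$, so $D\ne0$.
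\end{proof}

\section{The graph expansion}\label{sgraph}

Let $t(G)$ be the number of triangles of $G$. The \emph{core} $G^\circ$ is what remains after repeatedly deleting vertices of degree at most 2. Given a function $\kappa$ on isomorphism classes of cores, with $\kappa(\emptyset)=1$, put
\begin{equation}
\tilde\chi_n=\sum_Gw_G\,u^G,\qquad w_G=(3/2)^{t(G)}\,\kappa(G^\circ).
\end{equation}
In the next lemma the $u_{ij}$ are independent variables, and the \emph{support} of a monomial is the graph of the variables occurring in it.

\begin{lemma}\label{lformal}
A graph $G$ with $v\ge3$ non-isolated vertices and at most $\min(10,2v-4)$ edges is not the support of a monomial of $\log\tilde\chi_n$.
\end{lemma}

\begin{proof}
Ignore isolated vertices. The bound on the edges forces a vertex of degree at most 2, and it survives the deletion of a degree 2 vertex lying in a triangle. Delete such vertices as long as possible. We reach a graph with at least two edges, and with a vertex of degree 1 or 2 lying in no triangle. Let $e$ be an edge at this vertex. Let $G_1$ consist of $e$ and the deleted triangles glued successively on it, and let $G_2$ consist of the other edges of $G$.

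Every triangle of $G$ lies in $G_1$ or in $G_2$, and no edge of $G_1$ lies in the core of a subgraph of $G$. So $w_H=w_{H\cap G_1}w_{H\cap G_2}$ for $H\subset G$. When the variables outside $G$ are set to zero, $\tilde\chi_n$ therefore factorizes, and no monomial of its logarithm meets both $G_1$ and $G_2$.
\end{proof}

Suppose that $n=6$ or $7$ and that $\chi_{n-1}=\tilde\chi_{n-1}$. Then $\log\chi_n-\log\tilde\chi_n$ equals $\Phi_{[n]}$ minus the monomials of $\log\tilde\chi_n$ which involve all $n$ points. By the lemma these monomials have order at least $2n-3$, and those of order $2n-3$ are squarefree. Consequently
\begin{equation}\label{link}
\chi_n^{(2n-3)}-S_n\ \text{ is a graph sum.}
\end{equation}

\begin{theorem}\label{thsix}
One can choose $\kappa$ so that $\chi_n=\tilde\chi_n$ for $n\le6$. For every $n$, the functions $\chi_n$ and $\tilde\chi_n$ then agree through order 10.
\end{theorem}

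\begin{proof}
Assume that $\chi_{n-1}=\tilde\chi_{n-1}$. Exponentiating \eqref{inf} gives precisely the terms of $\tilde\chi_n$ in which the vertex $n$ has degree at most 2. So $\chi_n-\tilde\chi_n=O(x_n^{-3})$, and the even symmetric polynomial $E=(\chi_n-\tilde\chi_n)\prod\tau_{ij}$ has degree at most $n-4$ in each variable.

It suffices to show that $E$ is a combination of the $\tau^H$ with $H$ of maximal degree at most $n-4$. The complements of such graphs are the cores with $n$ vertices, on which $\kappa$ is still free. For $n\le4$ this is clear.

Let $\mathcal U_d$ be the space of translation invariant forms of degree $d$ in $x$, of degree at most $n-4$ in each variable. The component of $E$ of bidegree $(d,d)$ lies in $({\rm Sym}^2\,\mathcal U_d)^{\mathfrak S_n}$. For $n=5$, $\mathcal U_d$ is the irreducible module $(5-d,d)$ if $d\le2$, and is zero otherwise. The invariants are then spanned by the sum of $\tau^H$ over matchings with $d$ edges. The case $n=6$ is treated in appendix \ref{appsix}.

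Finally, through order 10 neither $\log\chi_n$ nor $\log\tilde\chi_n$ has a connected part on more than six points, by section \ref{scluster} and lemma \ref{lformal}. This proves the second assertion.
\end{proof}

\section{Failure of the two conjectures}\label{sfail}

\subsection{The Bessel conjecture}

\begin{proposition}\label{prigid}
Let $F$ be a symmetric graph sum of order 11 on seven points. If its pole order on $I$ is at most $2|I|-4$ for $|I|=3$ and $|I|=6$, then $F=0$.
\end{proposition}

\begin{theorem}\label{thseven}
For $\beta=2$ and $n\ge7$, the function $\chi_n^{(11)}$ is not a graph sum. In particular the Bessel conjecture \eqref{bessel} is false.
\end{theorem}

\begin{proof}
By \eqref{limit} we may take $n=7$. If $\chi_7^{(11)}$ were a graph sum, then so would be $S_7$, by theorem \ref{thsix} and \eqref{link}. Then $D=S_7-T_7$ would be a graph sum, contradicting propositions \ref{pS} and \ref{prigid}.
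\end{proof}

\subsection{Proof of proposition \ref{prigid}}

Write $F=\sum c_Gu^G$, with $c_G$ depending only on the isomorphism class of $G$, and with as few classes as possible. We shall show that no class occurs. Minimality has the following consequence.

\medskip
$(*)$ \emph{If a partial sum $\sum_{G\in\mathcal G}c_Gu^G$ vanishes as a function, then $c_G=0$ for all $G\in\mathcal G$.}
\medskip

\noindent Otherwise its symmetrization is a nontrivial relation among the classes which occur, and we could use it to remove one of them.

\subsubsection*{Step 1: vertices of small degree}

The hypothesis for $|I|=6$ means that $F=O(x_7^{-3})$. The limit $x_7\to\infty$ and $(*)$ exclude isolated vertices. Let $\sum_iF_iu_{i7}$ collect the graphs in which 7 has degree 1. Then $\sum_iF_i/y_{7i}=0$, so each $F_i$ vanishes, and these graphs are excluded too.

Let $\sum_{i<j}F_{ij}u_{i7}u_{j7}$ collect the graphs in which 7 has degree 2, and put $F_{ji}=F_{ij}$. Then $\sum_{i<j}F_{ij}/(y_{7i}y_{7j})=0$. The residue at $y_7=y_i$ gives
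\begin{equation}\label{stress}
\sum_{j\le6,\ j\ne i}F_{ij}/y_{ij}=0 .
\end{equation}
Take $i\le5$ and let $x_6\to\infty$. Only $F_{i6}$ can have a term in $x_6^{-1}$, coming from graphs in which 6 and 7 are adjacent and both have degree 2. The argument used for degree 1 excludes them. So vertices of degree 2 are never adjacent.

\subsubsection*{Step 2: the neighbours of a vertex of degree 2}

In this step all indices lie in $[5]$. Up to graphs of higher degree at 6, we have
\[
F_{ij}\prod_{a<b}\tau_{ab}=\sum_{k<l}A_{ij;kl}\,u_{k6}u_{l6},\qquad
F_{i6}\prod_{a<b}\tau_{ab}=\sum_{k<l}B_{i;kl}\,u_{k6}u_{l6}.
\]
Here $A$ and $B$ are multi-affine cubics on five points, and $A_{ij;kl}=A_{kl;ij}$ by symmetry. In \eqref{stress}, take the coefficient of $x_6^{-2}$ and then the residue at $y_6=y_k$:
\begin{equation}\label{BC}
b_{ik}:=\sum_{l\ne k}\frac{B_{i;kl}}{y_{kl}}=y_{ki}\,C_{ik},\qquad
C_{ik}:=\sum_{j\ne i,\ l\ne k}\frac{A_{ij;kl}}{y_{ij}\,y_{kl}}=C_{ki}.
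\end{equation}
Thus $b_{ii}=0$ and $b_{ik}+b_{ki}=0$. The poles of these identities show that each $B_{i;kl}$ vanishes on $y_k=y_l$. By lemma \ref{ldiv}, $B_{i;kl}=\tau_{kl}R_{i;kl}$ with $R_{i;kl}$ a multi-affine quadratic. So
\[
\sum_lR_{i;il}\,x_{il}=0,\qquad \sum_l\big(R_{i;kl}\,x_{kl}+R_{k;il}\,x_{il}\big)=0 .
\]
Lemma \ref{ldep} gives first $R_{i;il}=0$, and then $R_{i;kl}=-R_{k;il}$ for distinct $i,k,l$. A tensor antisymmetric in its first two indices and symmetric in its last two is zero. Hence $B=0$, and $(*)$ gives:

\medskip
(I) \emph{Every neighbour of a vertex of degree 2 has degree at least 4.}
\medskip

Now \eqref{BC} gives $C_{ik}=0$ for $i\ne k$, and also $C_{ii}=0$ because $\sum_kC_{ik}=0$. The double pole of $C_{12}$ shows that $A_{12;12}$ vanishes on $y_1=y_2$. By lemma \ref{ldiv} each of its monomials contains $\tau_{12}$, which means that $12$ is not an edge of the corresponding graph. Thus:

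\medskip
(II) \emph{Two vertices of degree 2 are never glued on the same edge.}

\subsubsection*{Step 3: the remaining graphs}

Let $\nu$ be the number of vertices of degree 2. Deleting them leaves a \emph{base} with $7-\nu$ vertices and $11-2\nu$ edges. For $\nu=4$ or $5$ the base is a triangle or an edge, which contradicts (II). We write $\ov{ab}$ for an added vertex joined to $a$ and $b$. A \emph{diamond} is $K_4$ minus an edge, and $\Diamond$ is the diamond on $a,b,p,q$ without the edge $ab$.

\begin{itemize}
\item $\nu=3$. The base is $\Diamond$. By (I), each of $a,b$ is adjacent to at least two of the added vertices. The possibilities are
\begin{gather*}
\mathsf A_1:\ov{ab},\ov{ap},\ov{bq};\qquad \mathsf A_2:\ov{ab},\ov{ap},\ov{bp};\qquad \mathsf A_3:\ov{ab},\ov{ab},\ov{ap};\\
\mathsf A_4:\ov{ab},\ov{ab},\ov{pq};\qquad \mathsf A_5:\ov{ab},\ov{ab},\ov{ab}.
\end{gather*}

\item $\nu=2$. The degrees in $G$ of the five base vertices add up to 18. By (I), the two added vertices have a common neighbour $c$ of degree 2 in the base, and the degrees in the base are $(2,3,3,3,3)$ or $(2,2,3,3,4)$. In the first case the base is $\Diamond$ together with $c=\ov{ab}$, and (II) leaves
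\[
\mathsf B_1:\ov{ca},\ov{cb};\qquad \mathsf B_2:\ov{ca},\ov{cp};\qquad \mathsf B_3:\ov{cp},\ov{cq};\qquad \mathsf B_4:\ov{cp},\ov{cp}.
\]
In the second case the base is $\Diamond$ together with $c=\ov{ap}$, and we get $\mathsf B_5:\ov{cb},\ov{cb}$.

\item $\nu=1$. By (I) the base is cubic. The prism with triangles $abc$, $a'b'c'$ and rungs $aa'$, $bb'$, $cc'$ gives $\mathsf C_1:\ov{ab}$, \ $\mathsf C_2:\ov{aa'}$, \ $\mathsf C_3:\ov{ab'}$. The graph $K_{3,3}$ with sides $abc$, $a'b'c'$ gives $\mathsf C_4:\ov{aa'}$, \ $\mathsf C_5:\ov{ab}$.

\item $\nu=0$. One vertex $h$ has degree 4, with neighbours $p,q,r,s$, and the others have degree 3. Deleting $h$ leaves a graph with degrees $(3,3,2,2,2,2)$. It consists either of two triangles $apq$, $brs$ and the edge $ab$, which gives $\mathsf E_1$, or of three paths from $a$ to $b$:
\[
\mathsf E_2:ab,\ apb,\ aqrsb;\qquad \mathsf E_3:ab,\ apqb,\ arsb;\qquad \mathsf E_4:apb,\ aqb,\ arsb.
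\]
\end{itemize}

All 19 graphs satisfy $e_G(I)\le2|I|-3$ for $|I|\ge2$. Call $I$ \emph{tight} in the case of equality. The tight sets of size 3 and 4 are the triangles and the diamonds. Those of size 6 and 5 are the complements of one or two vertices of degree 2.

\subsubsection*{Step 4: elimination by positivity}

Let $\mathcal X$ and $\mathcal Y$ be two families of intervals of $[7]$, such that within each family any two intervals are nested or disjoint. Give a large weight $N$ to one interval $I_0$ of size 3 or 6, and weight 1 to the others. Take $x$ real and increasing, with $|x_{i,i+1}|=\epsilon^w$, where $w$ is the total weight of the intervals of $\mathcal X$ containing $i$ and $i+1$. Take $y$ real and decreasing, defined in the same way from $\mathcal Y$.

Every $u^G$ is then positive. As $\epsilon\to0$ it has size $\epsilon^{-\sum w_Ie_G(I)}$, where the sum runs over both families and $w_I$ is the weight of $I$. On the other hand, the hypothesis on $I_0$ gives $F=O(\epsilon^{-N(2|I_0|-4)-C})$ with $C$ independent of $N$. So $F$ is negligible compared with any $u^G$ for which all the intervals are tight. If exactly one of the classes still present has such a labelling, its coefficient must vanish.

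We apply this to the rows of the table, from top to bottom. The symbol $ij$ denotes the interval $[i,j]$. The fourth column lists the first vertices of a suitable labelling. The last column gives a consequence of tightness which, by the list in step 3, holds for no class further down.

\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l|l|p{7.1cm}}
 & $\mathcal X$ & $\mathcal Y$ & labelling & the graph must contain\\ \hline
$\mathsf E_1$ & 13, 14 & 47 & $a\,p\,q\,h\,r\,s\,b$ & two diamonds with just one common vertex\\
$\mathsf A_1$ & 13, 46 & 25 & $\ov{ap}\,a\,p\,q\,b\,\ov{bq}$ & two disjoint triangles, and a diamond with two vertices in each\\
$\mathsf A_2$ & 14 & 46, 27 & $\ov{ap}\,a\,q\,p\,b\,\ov{bp}$ & a diamond through a degree 2 vertex, meeting a triangle in just one vertex\\
$\mathsf B_1$ & 13, 57 & 35, 16 & $p\,q\,a\,\ov{ca}\,c\,b\,\ov{cb}$ & a spanning chain of three triangles, with a degree 2 vertex in an end triangle\\
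$\mathsf B_2$ & 14 & 46 & $b\,p\,q\,a\,c\,\ov{ca}$ & a diamond meeting a triangle in just one vertex\\
$\mathsf C_1$ & 14, 57 & 27 & $\ov{ab}\,a\,b\,c\,a'\,b'\,c'$ & a diamond, a triangle disjoint from it, and a degree 2 vertex\\
$\mathsf E_2$ & 14, 57 & & $h\,q\,r\,s\,a\,b\,p$ & a diamond and a triangle disjoint from it\\
$\mathsf C_2$ & 13, 57 & 35 & $b\,c\,a\,\ov{aa'}\,a'\,b'\,c'$ & a spanning chain of three triangles\\
$\mathsf A_3$ & 13 & 35, 27 & $\ov{ap}\,a\,p\,q\,b$ & a bowtie through a degree 2 vertex\\
$\mathsf B_5$ & 13, 16 & 35 & $c\,a\,p\,q\,b$ & a bowtie, and a degree 2 vertex\\
$\mathsf E_3$ & 13 & 35 & $p\,q\,h\,r\,s$ & a bowtie\\
$\mathsf A_4$ & 14 & 27 & $\ov{pq}\,p\,q\,a$ & a diamond through a degree 2 vertex\\
$\mathsf A_5$ & 15 & 27 & $\ov{ab}\,a\,b\,p\,q$ & three degree 2 vertices\\ \hline
\multicolumn{5}{c}{$\mathsf B_3$ and $\mathsf B_4$: see below}\\ \hline
$\mathsf C_3$ & 13, 46 & & $a\,b\,c\,a'\,b'\,c'$ & two disjoint triangles\\
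$\mathsf C_4$ & 13 & 27 & $\ov{aa'}\,a\,a'$ & a triangle through a degree 2 vertex\\
$\mathsf E_4$ & 13 & & $h\,r\,s$ & a triangle\\
$\mathsf C_5$ & & 27 & $\ov{ab}$ & a degree 2 vertex
\end{tabular}
\end{center}
Here degrees are taken in the whole graph, and a bowtie is a pair of triangles with just one common vertex.

When we reach $\mathsf B_3$ and $\mathsf B_4$, they are the only classes left with $\nu\ge2$. Let $c_3,c_4$ be their coefficients. For $\xi\in\mathbb R^5$ put $\rho_{ij}=(\xi_i-\xi_j)/y_{ij}$. The identity $\sum_{i,k}C_{ik}\xi_i\xi_k=0$ from step 2 reads
\[
\sum_Wu^W\big[c_4(\rho_{cp}^2+\rho_{cq}^2)+2c_3\,\rho_{cp}\rho_{cq}\big]=0,
\]
where $W$ runs over the copies on $[5]$ of their common base. Choose real $x,y$ with all $u_{ij}>0$. Taking $\xi=y$ gives $c_3=-c_4$. Then $c_4\sum_Wu^W(\rho_{cp}-\rho_{cq})^2=0$ for every $\xi$, so $c_3=c_4=0$.

All classes are now excluded, and $F=0$. \qed

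\subsection{The triangle conjecture}

\begin{theorem}\label{thtriangle}
The triangle conjecture \eqref{triangle} holds if and only if $n\le5$.
\end{theorem}

\begin{proof}
The conjecture says that $\chi_n=\sum_GA_Gu^G\prod_{ij\notin G}(1+u_{ij})$, with $G$ a union of triangles.

For $n\le5$, theorem \ref{thsix} gives such an expansion over all graphs, with coefficients $A_G=\sum_{H\subset G}(-1)^{|G\setminus H|}w_H$. In a core with at most five vertices every edge lies in a triangle. So if an edge $e$ lies in no triangle of $G$, then $w_{H\cup e}=w_H$ for all $H\subset G$, and $A_G=0$.

By \eqref{limit} it remains to exclude $n=6$. Suppose that the conjecture holds. Taking logarithms, $S_6$ is a symmetric combination of monomials of order 9 whose supports are unions of triangles covering $[6]$. Choose one with as few classes as possible.

Call two triangles equivalent if they are linked by a sequence of triangles sharing edges. An equivalence class covering $k$ vertices contains a spanning 2-tree, and so has at least $2k-3$ edges. With at most nine edges, the support is therefore a 2-tree, or two disjoint triangles, or a triangle meeting a class on four vertices in one vertex. (Three edge-disjoint triangles on six vertices form a 2-tree.) In the last two cases, after relabelling, no edge joins $\{1,2,3\}$ to $\{5,6\}$.

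Put $x_4=y_4=0$, multiply $x_5,x_6$ by $\lambda$ and $y_5,y_6$ by $1/\lambda$, and let $\lambda\to\infty$. The monomials with no such edge are unchanged. All the others tend to zero, and so does $S_6=T_6$. By the argument for $(*)$, only 2-trees occur.

Comparing with $T_6$, we get $\sum_{\mathcal K_6}u^G=\sum_{\mathcal T_6}c_Gu^G$ with symmetric coefficients. The left side is $O(x_6^{-3})$. As in \eqref{stress}, this gives $\sum_jF_{1j}/y_{1j}=0$ on five points. Hence the multi-affine cubic $F_{12}\prod_{a<b\le5}\tau_{ab}$ vanishes on $y_1=y_2$. It does not contain $\tau_{12}$, because in a 2-tree the neighbours of a degree 2 vertex are adjacent. By lemma \ref{ldiv} all its coefficients vanish. Every 2-tree on six vertices has a vertex of degree 2, so all $c_G=0$. This is absurd, since the left side is positive when all $u_{ij}>0$.
\end{proof}

\section{Conclusion}\label{sconcl}

For every $n$ and every integer $\beta\ge2$, the principal term grows like a polynomial of degree $\beta$ in each $\tau_{ij}$. For the symplectic group we have found exactly when the two algebraic forms proposed in \cite{BE} exist. The obstruction at $n=7$ cannot be detected by growth, and it rules out any formula for all $n$ as a sum over simple graphs with constant coefficients.

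We have not decided the Bessel conjecture for a fixed $\beta\ge3$ and $n\ge4$. For general $\beta$ the leading connected term on seven points is $(\beta(\beta-1)/2)^6S_7$. The conjecture for any such $\beta$ and any $n\ge7$ would thus force $D$ to be a polynomial in the $u_{ij}$. We have excluded this only for polynomials with squarefree monomials.

\appendix

\section{Appendix: Two lemmas on five points}

Let $\mathcal V=\mathbb C^5/(1,\dots,1)$, and let $e_a$ be the image of the $a$-th basis vector. We regard $x$ and $y$ as elements of $\mathcal V$. The dual space is spanned by the differences $\varepsilon_a-\varepsilon_b$ of coordinates.

\begin{lemma}\label{ldiv}
If a multi-affine cubic $Q$ on five points vanishes when $y_1=y_2$, then each of its monomials contains $\tau_{12}$.
\end{lemma}

\begin{proof}
By evenness $Q$ also vanishes when $x_1=x_2$. So $Q/\tau_{12}$ is an even polynomial in $x,y$, and it equals a quadratic form $R$ in the $\tau$'s. We must show that the relation $Q-\tau_{12}R$ is the zero polynomial.

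The ten $\tau_{ab}$ are linear coordinates on ${\rm Sym}^2\mathcal V$, through
\[
\Gamma=x\otimes y+y\otimes x=2\sum_{a<b}\tau_{ab}\,(e_a\otimes e_b+e_b\otimes e_a).
\]
This is a general symmetric tensor of rank 2. By the second fundamental theorem for the orthogonal group \cite{We}, the cubic relations are the combinations of its $3\times3$ minors. They correspond to symmetric bilinear forms $q$ on $\Lambda^3\mathcal V\simeq\mathcal V^*$. If $\{a,b,c,d,f\}=[5]$, then $e_a\wedge e_b\wedge e_c$ corresponds to $\pm(\varepsilon_d-\varepsilon_f)$. So the coefficient of $\tau_{ab}^2\tau_{cd}$ in the relation is a nonzero multiple of $q(\varepsilon_c-\varepsilon_f,\varepsilon_d-\varepsilon_f)$.

Put $\ell_{ab}=q(\varepsilon_a-\varepsilon_b,\varepsilon_a-\varepsilon_b)$. For our relation we obtain $\ell_{cd}=\ell_{cf}+\ell_{df}$ whenever neither $ab$ nor $cd$ is the pair $12$. For a triple $\{i,k,l\}$ with $i\le2<k<l$, all three such equations hold, and they force $\ell_{ik}=\ell_{il}=\ell_{kl}=0$. Finally $\ell_{23}=\ell_{12}+\ell_{13}$ gives $\ell_{12}=0$. Hence $q=0$.
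\end{proof}

\begin{lemma}\label{ldep}
Let $\lambda_1,\dots,\lambda_5$ be multi-affine quadratic forms on five points, with $\sum\lambda_k=0$ and $\sum\lambda_kx_k=0$. Then all $\lambda_k$ vanish as functions.
\end{lemma}

\begin{proof}
By evenness $\sum\lambda_ky_k=0$ too. Let $\mathcal L$ be the space of all even $\mathcal V^*$-valued polynomials $\lambda$ of bidegree $(2,2)$ with $\lambda(x)=\lambda(y)=0$. The kernel of a generic $2\times4$ matrix is generated by the vectors given by Cramer's rule \cite[Appendix A2.6]{Ei}. So every $\lambda\in\mathcal L$ has the form
\[
\lambda(\xi)=\det(x,y,\xi,v(x,y)),
\]
with $v:\mathcal V\times\mathcal V\to\mathcal V$ bilinear. By evenness we may take $v$ antisymmetric, which leaves $6\cdot4$ parameters. The maps $v=\varphi(x)y-\varphi(y)x$ with $\varphi\in\mathcal V^*$ give $\lambda=0$. Thus $\dim\mathcal L\le20$.

For $a<b$, the value $\lambda|_{(x,y)=(e_a,e_b)}$ lies in the 2-dimensional annihilator of $e_a,e_b$. These ten values define a map $\mathcal L\to\mathbb C^{20}$. For $\{a,b,c,d,f\}=[5]$, consider the element
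\[
\lambda(\xi)=\det(1,x_k,y_k,\xi_k)_{k=a,b,c,d}\ \det(1,x_k,y_k)_{k=a,b,f}
\]
of $\mathcal L$. Its value is $\pm(\varepsilon_c-\varepsilon_d)$ at the pair $ab$, and zero at the other pairs. So the map is onto, and hence injective.

At $(e_a,e_b)$ only $\tau_{ab}$ is nonzero, so every multi-affine quadratic form vanishes there. The lemma follows.
\end{proof}

\section{Appendix: Theorem \ref{thsix} for $n=6$}\label{appsix}

\subsection{A basis of invariants}

Let $\mathcal M_d$ be the permutation module of $\mathfrak S_6$ on the monomials of degree $d$ with exponents at most 2. The operator $\sum\p_i$ is the lowering operator on a tensor power of the 3-dimensional representation of $\mathfrak{sl}_2$. So its kernel is $\mathcal U_d=\mathcal M_d-\mathcal M_{d-1}$ for $d\le6$, and $\mathcal U_d=0$ for $d>6$. Young's rule gives the second column below. The third column is $\dim({\rm Sym}^2\,\mathcal U_d)^{\mathfrak S_6}$, to which an irreducible module of multiplicity $\mu$ contributes $\mu(\mu+1)/2$.

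The last column lists the graphs with $d$ edges and maximal degree at most 2. Here $L_k$ and $O_k$ are the path and the cycle on $k$ vertices, and the brackets are explained below.

\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|c|p{7.6cm}}
$d$ & $\mathcal U_d$ & dim & graphs\\ \hline
0 & $(6)$ & 1 & $\emptyset$\\
1 & $(51)$ & 1 & $L_2$\\
2 & $(6)+(51)+(42)$ & 3 & $L_3\,[K_{1,2}]$, \ $2L_2$\\
3 & $(51)+(42)+(411)+(33)$ & 4 & $L_4\,[K_{2,2}]$, \ $L_3{+}L_2\,[K_{2,3}]$, \ $3L_2\,[K_{3,3}]$, \ $O_3$\\
4 & $(6)+(51)+2(42)+(321)$ & 6 & $O_4\,[K_{2,2}]$, \ $L_5\,[K_{2,3}]$, \ $2L_3\,[K_{2,4}]$, \ $L_4{+}L_2\,[K_{3,3}]$, \ $O_3{+}L_2$\\
5 & $(51)+(411)+(33)+(321)$ & 4 & $O_4{+}L_2\,[\Gamma_1]$, \ $L_6\,[K_{3,3}]$, \ $O_5\,[\Gamma_2]$, \ $O_3{+}L_3$\\
6 & $(6)+(42)+(222)$ & 3 & $O_6\,[K_{3,3}]$, \ $2O_3$
\end{tabular}
\end{center}

In each row, the sums of $\tau^H$ over the listed classes are linearly independent. To see this, evaluate successively at points where the nonzero $\tau_{ij}$ form the graph in brackets. That graph contains the class just before it and none of the later classes in the row. The points are as follows, and in no case can cancellation occur.
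\begin{itemize}
\item For $K_{r,s}$, let $x$ and $y$ be the indicator vectors of disjoint sets of sizes $r$ and $s$. All $\tau_{ij}\ge0$.
\item For $\Gamma_1$, take $x=(1,1,1,0,0,0)$, $y=(1,1,0,1,0,0)$. This graph is $O_4+L_2$ itself.
\item For $\Gamma_2$, take $x=(0,0,0,1,2,3)$, $y=(3,2,1,1,1,0)$. All $\tau_{ij}\ge0$.
\end{itemize}

One invariant is missing in each of the degrees $d=2j$, $j=1,2,3$. Let $Z_j$ be the sum of $(\tau^H)^2$ over matchings $H$ with $j$ edges. We check that $Z_j$ is not multi-affine, so that it completes the basis. The function $Z_1$ is nonzero at the point for $K_{1,1}$, and $Z_3$ is nonzero at the point for $\Gamma_1$. Multi-affine forms of degree 2 and 6, respectively, vanish at these points.

For $Z_2$, set $x_k=y_k=0$ for $k\ge4$, and put $t_i=x_iy_i$ and $N_{ij}=x_iy_j+x_jy_i$. For a power series $f$, write the sum of its terms of the form $x_1^2y_2^2\,t^\gamma$ as $x_1^2y_2^2\,\{f\}(t)$. A multi-affine $f$ is a polynomial in the $t_i$ and $N_{ij}$, of degree at most one in each $N_{ij}$. Only $N_{12}N_{13}N_{23}$ contributes to $\{f\}$, through its term $x_1^2y_2^2t_3$. Thus, for $f$ symmetric and multi-affine,
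\begin{equation}\label{weight}
\{f\}=t_3R(t)\ \text{ with $R$ symmetric in $t_1,t_2,t_3$},\qquad\text{whereas}\quad\{Z_2\}=\tfrac3{16}t_3^2 .
\end{equation}
So $Z_2$ is not multi-affine either.

It follows that $E$ is a combination of the listed sums and of $\lambda_1Z_1+\lambda_2Z_2+\lambda_3Z_3$. In particular $P_6=f+\sum_j\lambda_jZ_j$ with $f$ symmetric and multi-affine.

\subsection{The three extra coefficients vanish}

At $x=(s,0,\dots,0)$, $y=(0,1,0,\dots,0)$, theorem \ref{thgrowth} gives $P_6=O(s)$ as $s\to\infty$. So $\lambda_1=0$. By \eqref{link} and $S_6=T_6$, the component of $P_6$ of bidegree $(6,6)$ is multi-affine. So $\lambda_3=0$.

For $\lambda_2$ we use $\Psi=e^{x\cdot y}P_6$. Equation \eqref{cal} becomes
\[
\Big(\p^2-2\sum_{i<j}\frac{\p_i-\p_j}{x_{ij}}\Big)\Psi=(y\cdot y)\,\Psi .
\]
Hence $(\p_i-\p_j)\Psi$ vanishes on $x_i=x_j$, and the part of $\Psi$ antisymmetric in $x_i,x_j$ is divisible by $x_{ij}^3$.

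We claim that for $|\alpha|\le5$ the coefficient of $x^\alpha$ in $\Psi$ is invariant under permutations of $\alpha$. Use downward induction on the number of nonzero entries of $\alpha$. Suppose that $\alpha_i=a>0$ and $\alpha_j=0$. Fix the other exponents, and consider the terms of degree $a$ in $x_i,x_j$. By induction their antisymmetric part is a multiple of $x_i^a-x_j^a$. It is divisible by $x_{ij}^3$, so it vanishes. Since $\alpha$ always has a zero entry, such exchanges generate all its rearrangements. This proves the claim, and the same holds in $y$.

Now $\{\Psi\}=t_3R(t)+\frac3{16}\lambda_2\,t_3^2\,e^{t_1+t_2+t_3}$ by \eqref{weight}, with $R$ a symmetric power series. So $\frac3{16}\lambda_2$ is the coefficient of $t_3^3$ in $\{\Psi\}$ minus that of $t_1^2t_3$. These are the coefficients in $\Psi$ of
\[
x_1^2x_3^3\,y_2^2y_3^3\qquad\text{and}\qquad x_1^4x_3\,y_1^2y_2^2y_3 .
\]
By the claim, they equal the coefficients of
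\[
x_1^3x_2^2\,y_3^3y_4^2\qquad\text{and}\qquad x_1^4x_2\,y_3^2y_4^2y_5 .
\]
In these monomials $x$ and $y$ involve disjoint sets of indices. So only the component of $P_6$ of bidegree $(5,5)$ contributes, and it is multi-affine. The first monomial would need five distinct edges between $\{1,2\}$ and $\{3,4\}$. The second would need four distinct edges from 1 to $\{3,4,5\}$. Both coefficients vanish, and $\lambda_2=0$. \qed

\end{document}
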